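# A one-letter proof of Ellzey's power sum formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellzey proved that if the chromatic quasisymmetric function $X$ of a digraph is symmetric, then $\omega X$ is $p$-positive, with coefficients that count explicit permutations. We give a one-page proof of the full formula. It uses Newton's identity, the Hall inner product, and an involution that moves one letter.

## 1. The theorem and its earlier proofs

Let $([n],E)$ be a digraph without loops. Opposite edges $(u,v)$ and $(v,u)$ are allowed. The words *adjacent*, *neighbor* and *independent* refer to the underlying undirected graph $G$. The chromatic quasisymmetric function is

$$X=\sum_{\kappa}t^{\operatorname{asc}\kappa}\,x_{\kappa(1)}\cdots x_{\kappa(n)},\qquad \operatorname{asc}\kappa=\#\{(u,v)\in E:\kappa(u)<\kappa(v)\},$$

where $\kappa$ runs over the proper colorings of $G$ by positive integers.

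Write a permutation $\sigma\in\mathfrak S_n$ as a word, and define the following.

- $\operatorname{inv}\sigma$ is the number of $(u,v)\in E$ such that $v$ comes before $u$ in $\sigma$.
- The *rank* of $v$ is the greatest length of a subsequence of $\sigma$ that ends in $v$ and whose consecutive letters are adjacent in $G$.
- $u\prec v$ means that $u$ has smaller rank than $v$, or that the ranks are equal and $u<v$.

Call a nonempty contiguous segment of $\sigma$ **rooted** if it is $\prec$-increasing and each letter other than the first has an earlier neighbor in the segment. In Ellzey's terms, the segment has no $G$-descents and no $G$-isolated letters. The total order $\prec$ is always computed from the whole of $\sigma$.

For a composition $\alpha$ of $n$, let $N_\alpha(G)$ be the set of permutations whose successive segments of lengths $\alpha_1,\alpha_2,\dots$ are all rooted. We reprove the main theorem of [E].

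**Theorem 1** (Ellzey [E, Theorem 4.1]). *If $X$ is symmetric, then*

$$\omega X=\sum_{\lambda\vdash n}\frac{p_\lambda}{z_\lambda}\sum_{\sigma\in N_\lambda(G)}t^{\operatorname{inv}\sigma}.$$

*In particular, $\omega X$ is $p$-positive.*

### Previous work

Stanley [S1] proved $p$-positivity at $t=1$. For natural unit interval graphs, Shareshian and Wachs [SW] conjectured a formula for general $t$, and Athanasiadis [A] proved it. I know of three routes to the result for all digraphs.

1. Ellzey [E] uses $P$-partitions to expand $\omega X$ in fundamental quasisymmetric functions. She converts this to a signed power sum expansion using [A, Proposition 3.2], which rests on Roichman's character formula. She then cancels the signs by an involution with four cases, each with two subcases.
2. Alexandersson and Sulzgruber [AS] expand the fundamental basis in quasisymmetric power sums, using unimodal sets and the hook formula for forests. An involution related to Ellzey's then gives a positive expansion for every naturally labeled poset. This also removes the symmetry hypothesis.
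3. Liu and Weselcouch [LW] extend that expansion to a signed rule for all labeled posets. They use quasisymmetric power sums, the coproduct of quasisymmetric functions, and a functional that detects a unique minimal element. This is the most economical earlier route I know.

To obtain Theorem 1 from the poset expansions in (2) or (3), one also splits $X$ by acyclic orientations, applies $P$-partition reciprocity, and translates the result into permutations.

Closer in spirit to this note are the arguments by heaps of pieces. Bernardi and Nadeau [BN] derive a power sum expansion at $t=1$ from Viennot's inversion and logarithm lemmas. Hwang [H] treats natural unit interval graphs through noncommutative $P$-symmetric functions. Pierson [P] treats the Kromatic analogue.

### What is new

The contribution is the proof. We interpolate between proper colorings and Ellzey's permutations, and show that the intermediate objects satisfy Newton's recurrence. Ellzey's own order $\prec$ selects the letter to move, so the argument ends at $N_\lambda(G)$ with no translation step. It needs no quasisymmetric bases, $P$-partitions, reciprocity, characters, coproducts or heap generating functions.

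The move is adapted from the classical involution of Cartier–Foata and Viennot [CF, V], with rooted segments in the role of Viennot's pyramids. It also resembles Zeilberger's proof of Newton's identities [Z]. Treating independent sets as elementary symmetric functions and reading off coefficients by duality goes back to Stanley [S2]; see also [FG, H].

## 2. The proof

We use only the following textbook facts [M, §§I.2, I.4]. The involution $\omega$ exchanges $h_k$ and $e_k$ and preserves the Hall inner product. For a symmetric function $f$, the coefficient of $x_1^{\beta_1}\cdots x_s^{\beta_s}$ is $\langle f,h_\beta\rangle$, and $f=\sum_\lambda\langle f,p_\lambda\rangle\,p_\lambda/z_\lambda$. Finally, Newton's identity states that

$$\sum_{j=1}^k(-1)^{j-1}p_j\,e_{k-j}=k\,e_k. \tag{1}$$

Here $h_\beta=h_{\beta_1}\cdots h_{\beta_s}$, likewise for $e$ and $p$, and $h_0=e_0=1$.

Two observations are immediate from the definitions.

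**(A)** Both $\operatorname{inv}\sigma$ and $\prec$ depend only on which end of each edge of $G$ comes first in $\sigma$.

**(B)** If $u$ and $v$ are adjacent and $u$ comes before $v$, then $v$ has larger rank, so $u\prec v$.

Let $\alpha$ be a sequence of positive integers and $\beta$ a sequence of nonnegative integers, with total sum $|\alpha|+|\beta|=n$. Consider a list

$$(w_1,\dots,w_r\mid I_1,\dots,I_s)$$

of words $w_i$ of lengths $\alpha_i$ and independent sets $I_i$ of sizes $\beta_i$, in which every vertex occurs exactly once. Reading it from left to right, with each set in any order, gives a permutation. By (A), its $\operatorname{inv}$ and $\prec$ do not depend on the orders chosen.

Call the list an **arrangement of type $(\alpha\mid\beta)$** if every $w_i$ is rooted. Let $c(\alpha\mid\beta)$ be the sum of $t^{\operatorname{inv}}$ over these arrangements.

**Lemma 2.** *If $k\ge1$ and $|\alpha|+k+|\beta|=n$, then*

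$$\sum_{j=1}^k(-1)^{j-1}\,c(\alpha,j\mid k-j,\beta)=k\,c(\alpha\mid k,\beta). \tag{2}$$

*Proof.* In an arrangement counted on the left, let $w$ be the last word and $I$ the first set. Let $S$ be the set of the $k$ vertices in $w$ and $I$.

If $S$ is independent, then $w$ is a single letter, which can be any element of $S$. Replacing $w$ and $I$ by the set $S$ shows, by (A), that these arrangements contribute $k\,c(\alpha\mid k,\beta)$.

Now suppose that $S$ is not independent. Then every letter of $w$ has a neighbor in $S$. If $|w|\ge2$, this is because $w$ is rooted. If $|w|=1$, it is because $I$ is independent.

Let $v$ be the $\prec$-largest vertex of $S$ that has a neighbor in $S$. Thus no letter of $w$ is larger than $v$. **Move $v$ across the bar:**

- If $v\in I$, remove it from $I$ and append it to $w$. Its neighbors in $S$ lie in $w$, so $wv$ is rooted.
- If $v$ is in $w$, it is the last letter. Remove it from $w$ and put it in $I$. It has no neighbor in $I$, since by (B) such a neighbor would contradict the maximality of $v$. So $I\cup\{v\}$ is independent. Also $v$ has a neighbor in $w$, so the shortened word is nonempty, and it is still rooted.

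In both cases $v$ has no neighbor in $I$, so no two adjacent vertices change their relative order. By (A), the move preserves $\operatorname{inv}$ and $\prec$. The result is therefore an arrangement with the same $S$ and the same $v$, and a second move undoes the first. Since $|w|$ changes by one, these arrangements cancel in pairs. ∎

*Proof of Theorem 1.* We show by induction on $|\alpha|$ that, for all $\beta$ with $|\alpha|+|\beta|=n$,

$$c(\alpha\mid\beta)=\langle\omega X,\;p_\alpha e_\beta\rangle. \tag{3}$$

If $\alpha$ is empty, an arrangement is a proper coloring: give $I_1,\dots,I_s$ the colors $s,\dots,1$. This turns $\operatorname{inv}$ into $\operatorname{asc}$. Since $X$ is symmetric,

$$c(\varnothing\mid\beta)=[x_1^{\beta_s}\cdots x_s^{\beta_1}]\,X=\langle X,h_\beta\rangle=\langle\omega X,e_\beta\rangle.$$

For the inductive step, we prove (3) for the type $(\alpha,k\mid\beta)$. Multiply (1) by $p_\alpha$ on the left and $e_\beta$ on the right, and pair with $\omega X$. This shows that the right side of (3) also satisfies the recurrence (2). The term $j=k$ of (2) is

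$$\pm\,c(\alpha,k\mid 0,\beta)=\pm\,c(\alpha,k\mid\beta).$$

Every other term has fewer than $|\alpha|+k$ letters to the left of the bar, and so satisfies (3) by induction. Hence this term does too.

Taking $\alpha=\lambda$ and $\beta$ empty in (3) gives

$$\langle\omega X,p_\lambda\rangle=\sum_{\sigma\in N_\lambda(G)}t^{\operatorname{inv}\sigma},$$

which is the theorem. ∎

**Example.** For the path $1\to2\to3$ and $k=3$, the involution forms four pairs:

$$(2\mid\{1,3\})\leftrightarrow(23\mid\{1\}),\qquad (12\mid\{3\})\leftrightarrow(123\mid\emptyset),$$

$$(21\mid\{3\})\leftrightarrow(213\mid\emptyset),\qquad (32\mid\{1\})\leftrightarrow(321\mid\emptyset).$$

Here $N_{(3)}(G)=\{123,213,321\}$, and $\langle\omega X,p_3\rangle=1+t+t^2$.

## 3. Complements

Nothing in this section is needed for Theorem 1.

### Dropping symmetry

Lemma 2 does not use symmetry, and the same argument gives the quasisymmetric extension of Alexandersson and Sulzgruber. Stating it requires some standard definitions [G, B].

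The algebra of noncommutative symmetric functions is freely generated by $\mathbf h_1,\mathbf h_2,\dots$. It is paired with quasisymmetric functions by $\langle f,\mathbf h_\beta\rangle=[x_1^{\beta_1}\cdots x_s^{\beta_s}]f$. With $\mathbf h_0=\mathbf e_0=1$, define $\mathbf e_k$ by $\sum_{j=0}^k(-1)^j\mathbf e_j\mathbf h_{k-j}=0$ for $k\geq1$. The power sums of the first kind $\mathbf p_k$ are determined by (1), with the factors in the order written there.

The quasisymmetric power sums $\psi_\alpha$ form the basis dual to the products $\mathbf p_\alpha$. They are written $\Psi_\alpha/z_\alpha$ in [AS]. Extend $\omega$ to quasisymmetric functions as the adjoint of the anti-automorphism that exchanges $\mathbf h_k$ and $\mathbf e_k$.

**Corollary 3** (cf. [AS]). *For every digraph without loops,*

$$\omega X=\sum_{\alpha\vDash n}\psi_\alpha\sum_{\sigma\in N_\alpha(G)}t^{\operatorname{inv}\sigma}.$$

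*Proof.* The base case of (3) becomes

$$c(\varnothing\mid\beta)=\langle X,\mathbf h_{\beta_s}\cdots\mathbf h_{\beta_1}\rangle=\langle\omega X,\mathbf e_\beta\rangle.$$

The inductive step never commutes two factors, so it gives $c(\alpha\mid\beta)=\langle\omega X,\mathbf p_\alpha\mathbf e_\beta\rangle$. Take $\beta$ empty. ∎

### The fundamental expansion

Our proof bypasses Ellzey's fundamental expansion [E, Theorem 3.1]. That result also follows from (A) and (B), by the usual sorting argument. Written in monomials, it states that for every digraph

$$X=\sum_{\sigma\in\mathfrak S_n}t^{\operatorname{inv}\sigma}\sum_{\substack{i_1\ge\dots\ge i_n\\ \sigma_j\prec\sigma_{j+1}\ \Rightarrow\ i_j>i_{j+1}}}x_{i_1}\cdots x_{i_n}.$$

Given a proper coloring $\kappa$, list its color classes by decreasing color. By (A), this determines $\prec$. Write each class in $\prec$-decreasing order to obtain $\sigma$, and put $i_j=\kappa(\sigma_j)$. This gives a term on the right with $\operatorname{inv}\sigma=\operatorname{asc}\kappa$.

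Conversely, given a term on the right, put $\kappa(\sigma_j)=i_j$. Each color class is a $\prec$-decreasing segment of $\sigma$, so it is independent by (B). The two maps are mutually inverse.

## References

[A] C. A. Athanasiadis, *Power sum expansion of chromatic quasisymmetric functions*, Electron. J. Combin. 22(2) (2015), P2.7.

[AS] P. Alexandersson and R. Sulzgruber, *P-partitions and p-positivity*, Int. Math. Res. Not. 2021, no. 14; arXiv:1807.02460.

[B] C. Ballantine, Z. Daugherty, A. Hicks, S. Mason and E. Niese, *On quasisymmetric power sums*, J. Combin. Theory Ser. A 175 (2020).

[BN] O. Bernardi and P. Nadeau, *Combinatorial reciprocity for the chromatic polynomial and the chromatic symmetric function*, Discrete Math. 343 (2020), 111989.

[CF] P. Cartier and D. Foata, *Problèmes combinatoires de commutation et réarrangements*, Lecture Notes in Math. 85, Springer, 1969.

[E] B. Ellzey, *A directed graph generalization of chromatic quasisymmetric functions*, arXiv:1709.00454.

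[FG] S. Fomin and C. Greene, *Noncommutative Schur functions and their applications*, Discrete Math. 193 (1998).

[G] I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh and J.-Y. Thibon, *Noncommutative symmetric functions*, Adv. Math. 112 (1995).

[H] B.-H. Hwang, *Chromatic quasisymmetric functions and noncommutative P-symmetric functions*, Trans. Amer. Math. Soc. 377 (2024); arXiv:2208.09857.

[LW] R. I. Liu and M. Weselcouch, *P-partitions and quasisymmetric power sums*, arXiv:1903.00551.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[P] L. Pierson, *Power sum expansions for Kromatic symmetric functions using Lyndon heaps*, arXiv:2502.21285.

[S1] R. P. Stanley, *A symmetric function generalization of the chromatic polynomial of a graph*, Adv. Math. 111 (1995).

[S2] R. P. Stanley, *Graph colorings and related symmetric functions: ideas and applications*, Discrete Math. 193 (1998).

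[SW] J. Shareshian and M. L. Wachs, *Chromatic quasisymmetric functions*, Adv. Math. 295 (2016), 497–551.

[V] G. X. Viennot, *Heaps of pieces, I: basic definitions and combinatorial lemmas*, in Lecture Notes in Math. 1234, Springer, 1986.

[Z] D. Zeilberger, *A combinatorial proof of Newton's identities*, Discrete Math. 49 (1984), 319.
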